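# Beyond Fisher's inequality for tactical decompositions of designs of odd strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiermaier and Wassermann proved that a tactical decomposition of a combinatorial or subspace $t$-design has at least as many block classes as classes of $\lfloor t/2\rfloor$-subsets or subspaces. We strengthen this for every odd $t\ge3$, in both settings. For example, a combinatorial 3-design with $m$ point classes has at least $2m-2$ block classes, which is sharp for every $m\ge 2$. For subspace 3-designs, and for the lines of $\mathrm{PG}(n,q)$ with $n\ge3$, equally many point and block classes can occur only if $m\le4$. We deduce the 1982 conjecture of Cameron and Liebler on such decompositions for every $q$ that is not an odd square.

## 1. Introduction

### Setting

Let $V$ be a $v$-set (the case $q=1$) or a $v$-dimensional vector space over $\mathbb F_q$. Let $L_j$ be the set of its $j$-subsets or $j$-dimensional subspaces, and put $[j]=1+q+\dots+q^{j-1}$. The members of $L_1$ are *points*.

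A nonempty family $\mathcal D$ of members of $L_k$, called *blocks*, has *strength* $t$ if, for each $j\le t$, every member of $L_j$ lies in the same number $\lambda_j$ of blocks. For $t\le k$ this is the usual notion of a $t$-design. The complete design $L_k$ has every strength. **Throughout, $\mathcal D$ has strength $t=2s+1$, where $s\ge1$ and $s+1\le k\le v-s-1$.**

A *tactical decomposition* consists of partitions $\mathfrak P_0,\dots,\mathfrak P_s,\mathfrak B$ of $L_0,\dots,L_s,\mathcal D$ that split the inclusion matrix between any two of these sets into submatrices with constant row and column sums. Equivalently, these matrices and their transposes preserve *class functions*, that is, functions constant on each class. Write
$$N=\#\mathfrak B,\qquad p_r=\#\mathfrak P_r,\qquad m=p_1 .$$
The point classes are $O_1,\dots,O_m$, with sizes $n_1,\dots,n_m$. The orbits of any automorphism group give an example. For odd $t$, our hypotheses are weaker than those of [10], which require $t\le k\le v-t$ and partitions of all the $L_j$.

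### Previous results

The generalized Fisher inequality of Kiermaier and Wassermann [10] is
$$N\ge p_s. \tag{1}$$
It contains results of Block [2], Kantor [9], Ray-Chaudhuri and Wilson [16] and Cameron [3]. For sets it goes back to Noda [13].

Inequality (1) needs only strength $2s$, and I know of no better bound for general decompositions at strength $2s+1$. For sets, the bound $\#\mathcal D\ge2\binom{v-1}{s}$ of [16] does use odd strength. However, the argument by derived and residual designs extends to a decomposition only when some point forms a class by itself.

The case $N=m$ has been studied for the lines of $\mathrm{PG}(n,q)$, $n\ge3$. Cameron and Liebler [4] conjectured:

> A tactical decomposition with equally many point and line classes, and more than one class, has either a singleton point class, or just two point classes, one of which is a hyperplane.

They proved this when $q^2+q+1$ is prime and for very small $q$. The case of group orbits was settled by Bamberg and Penttila [1], and the case of $n$ large in terms of $q$ follows from Ihringer [8] (see also [7]). De Beule, Demeyer, Metsch and Rodgers [5] constructed decompositions of $\mathrm{PG}(3,9^e)$ with $N=m=4$ (see also [6]). These refute a stronger formulation of the conjecture, but they have a singleton class. Penttila's thesis [15], which I have not seen, also treats such decompositions.

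### New results

For $q=1$, let $\nu_r$ be the dimension of the space of class functions $f$ on $L_r$ with $\sum_{x\in O_i\setminus X}f(X\cup\{x\})=0$ for all $i$ and all $X\in L_{r-1}$. Thus $\nu_0=1$ and $\nu_1=0$.

**Theorem 1 (combinatorial designs).** Let $q=1$.

(a) $\displaystyle N\ge 2(p_s-p_{s-1}+\dots\pm p_0)-(\nu_s+\nu_{s-2}+\cdots)$.

(b) $\displaystyle N\ge p_s+\binom ms-2\binom m{s-1}$. For $t=3$ this reads $N\ge2m-2$, and equality occurs for every $m\ge2$.

(c) $N>p_s$ whenever $m\ge s+2$. For every $s$, this can fail when $m=s+1$.

(d) If none of the numbers $(k-s)n_i/(v-2s)$ is an integer, then $N\ge2(1-s/m)\,p_s$.

**Theorem 2 (subspace designs).** For every prime power $q$ and every $s\ge1$ there is a constant $c=c(q,s)>0$, independent of $v$, $k$ and $\mathcal D$, such that $N\ge p_s+\lfloor cm\rfloor$.

**Theorem 3 (equality for subspace designs).** Let $q\ge2$, $t=3$ and $N=m$.

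(a) After discarding at most one class that is a single point and at most one class that is a hyperplane, at most two point classes remain. In particular, $m\le4$.

(b) If moreover $\mathcal D=L_k$ and $q$ is not an odd square, then only one class remains. So the point classes are the orbits of $\mathrm{GL}(V)$, or of the stabilizer of a point, of a hyperplane, or of a non-incident point–hyperplane pair.

The examples of [5] show that the bound $m\le4$ is sharp and that the condition on $q$ cannot be dropped.

**Corollary 4.** The Cameron–Liebler conjecture stated above holds for all $n\ge3$ whenever $q$ is even or a non-square. If $q$ is an odd square, any counterexample has two or three classes. One of them is then a subset of $\mathrm{PG}(n,q)$ or $\mathrm{AG}(n,q)$ meeting every line in $a$ or $a+\sqrt q$ points, for some $a$.

I do not settle the conjecture for odd squares, and I do not improve (1) for even strength. For strength 2, (1) is an equality for every tactical decomposition of a symmetric design.

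### Method and credit

Strength $2s+1$ determines the commutators of multiplication operators compressed to functions of degree at most $s$. Nonzero commutators force extra block classes. This principle comes from cubature theory, and Theorem 1(a) has the shape of Möller's bound for centrally symmetric integrals [11], although no such symmetry is assumed here.

Lemma 7 is Moore's argument for flat bilinear forms [12]. The use of a complex zero in Section 4 follows Otsuki [14]. The odd-square condition in Section 6 is familiar from Tallini Scafati's work on two-intersection sets [17]; we prove the version we need.

## 2. A commutator identity

Give $\mathbb R^{L_j}$ the standard inner product, and $\mathbb R^{\mathcal D}$ the inner product defined by averaging over blocks. Let $U:\mathbb R^{L_j}\to\mathbb R^{L_{j+1}}$ be the inclusion operator and $D$ its adjoint. On level $j$,
$$DU-UD=([v-j]-[j])\,I. \tag{2}$$
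Let $K_j$ be the kernel of $D$ on level $j$, and let $h$ be the orthogonal projection onto $K_j$. For $j\le s+1$ we have $h=I-U(DU)^{-1}D$.

The *lift* of $f\in\mathbb R^{L_j}$ is the function $f^\uparrow(B)=\sum_{X\subseteq B}f(X)$ on blocks. Note that $(Uf)^\uparrow=[k-j]f^\uparrow$. For $f\in K_j$, (2) gives
$$DU^af=[a]\,([v-j-a+1]-[j])\,U^{a-1}f .$$
This yields the following standard facts for the complete design and $j\le s+1$:

- lifting is a positive multiple of an isometry on $K_j$;
- $K_j^\uparrow$ is orthogonal to all lifts from lower levels;
- lifting is injective on $\mathbb R^{L_j}$.

A block contains $X$ and $X'$ exactly when it contains their join, and for $j\le t$ the ratio $\lambda_j/\lambda_0$ does not depend on $\mathcal D$. Hence:

**(M)** A product of lifts from levels adding up to at most $2s+1$ has the same mean over $\mathcal D$ as over $L_k$.

For $y\in\mathbb R^{L_1}$ and $f\in\mathbb R^{L_j}$, define $y*f\in\mathbb R^{L_{j+1}}$ by
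$$(y*f)(T)=\sum_{x\vee X=T}y(x)f(X).$$
Let $C_j$ denote the space of class functions on $L_j$, for $j\le s$.

**Lemma 5.** There are a Euclidean space $W$ of dimension $N-p_s$ and a bilinear map $\beta:C_1\times C_s\to W$ such that
$$\langle\beta(y,f),\beta(z,g)\rangle-\langle\beta(z,f),\beta(y,g)\rangle=\langle h(y*f),h(z*g)\rangle-\langle h(z*f),h(y*g)\rangle. \tag{3}$$
If $\mathcal D=L_k$, then $\beta(y,f)$ is a fixed positive multiple of $(h(y*f))^\uparrow$.

*Proof.* By (M), the lifting map $A:\mathbb R^{L_s}\to\mathbb R^{\mathcal D}$ has the same Gram matrix as for the complete design, so it is injective. The orthogonal projection onto its image is $\Pi=A(A^*A)^{-1}A^*$. Since $A$ and $A^*$ preserve class functions, $\Pi$ maps the class functions on $\mathcal D$ onto $AC_s$. So the class functions killed by $\Pi$ form a space $W$ of dimension $N-p_s$.

Put $\beta_0(y,f)=(I-\Pi)(y^\uparrow f^\uparrow)\in W$. In the left side of (3) for $\beta_0$, the mean of $y^\uparrow z^\uparrow f^\uparrow g^\uparrow$ cancels. What remains is
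$$\langle\Pi(z^\uparrow f^\uparrow),\Pi(y^\uparrow g^\uparrow)\rangle-\langle\Pi(y^\uparrow f^\uparrow),\Pi(z^\uparrow g^\uparrow)\rangle .$$
This is determined by $A^*A$ and by vectors such as $A^*(y^\uparrow f^\uparrow)$. By (M), it has the same value as for the complete design.

Now $y^\uparrow f^\uparrow-(y*f)^\uparrow$ is a lift from level $s$, and $y*f-h(y*f)$ lies in the image of $U$. So for the complete design $\beta_0(y,f)=(h(y*f))^\uparrow$. There, lifting is a multiple of an isometry on $K_{s+1}$, so a suitable positive multiple $\beta$ of $\beta_0$ satisfies (3). ∎

## 3. Proof of Theorem 1

Here $q=1$. Put $U_if=1_{O_i}*f$, let $D_i$ be the adjoint of $U_i$, and let $\Theta_i$ be multiplication by $n_i-2|X\cap O_i|$. Then $U=\sum U_i$ and $D=\sum D_i$. The $D_i$ commute with one another, and
$$D_iU_j-U_jD_i=\delta_{ij}\Theta_i,\qquad \Theta_iD-D\Theta_i=2D_i .$$
On levels up to $s$, the operators $\Theta_i$ preserve class functions, and hence so do $D_i$ and $U_i$. Also $D_iK_r\subseteq K_{r-1}$. Put $R_i=hU_i$.

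**Lemma 6.** Let $r\le s$, $a=v-2r\ge2$ and $\gamma_r=1-\frac2{a(a+1)}>0$. For $f,g\in K_r$,
$$\langle R_if,R_jg\rangle-\langle R_jf,R_ig\rangle=-\gamma_r\big(\langle D_if,D_jg\rangle-\langle D_jf,D_ig\rangle\big).$$

*Proof.* We may assume $i\neq j$. Since $DU_if=\Theta_if$,
$$\langle R_if,R_jg\rangle=\langle D_jf,D_ig\rangle-\langle\Theta_if,(DU)^{-1}\Theta_jg\rangle .$$
We have $D\Theta_if=-2D_if\in K_{r-1}$, and $DU=a+2$ on $K_{r-1}$. So $\Theta_if$ is the sum of $-\frac2{a+2}UD_if$ and an element of $K_r$. The operator $DU$ acts as $a$ on $K_r$ and as $2a+2$ on $UK_{r-1}$. Therefore
$$\langle\Theta_if,(DU)^{-1}\Theta_jg\rangle=\frac1a\langle\Theta_if,\Theta_jg\rangle-\frac2{a(a+1)}\langle D_if,D_jg\rangle .$$
The first term on the right is symmetric in $i,j$. Subtracting the same formulas with $i$ and $j$ exchanged proves the lemma. ∎

**Lemma 7.** Let $Z_1,\dots,Z_m:E\to F$ be linear maps of Euclidean spaces with $Z_i^*Z_j=Z_j^*Z_i$ for all $i,j$. Then $\dim F\ge\dim E-\dim\bigcap_i\ker Z_i$.

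*Proof.* Let $Z$ have maximal rank in the real span of the $Z_i$, and let $Zf=0$. Then $Z_if\in\operatorname{im}Z$, since otherwise $Z+\varepsilon Z_i$ would have larger rank for small $\varepsilon\ne0$. Also $\langle Z_if,Zg\rangle=\langle Zf,Z_ig\rangle=0$ for all $g$. Thus $Z_if=0$, and $\ker Z=\bigcap_i\ker Z_i$. ∎

**Proof of (a).** More generally, let $C'_r\subseteq C_r$ ($0\le r\le s$) be subspaces preserved by all $U_i$ and $D_i$ acting between these levels. Put $p'_r=\dim C'_r$ and $p'_{-1}=0$. Let $\nu'_r$ be the dimension of the common kernel of the $D_i$ in $C'_r$. We prove
$$N-p_s\ \ge\ \sum_{r=0}^s(-1)^{s-r}(p'_r-p'_{r-1})-(\nu'_s+\nu'_{s-2}+\cdots). \tag{4}$$
Taking $C'_r=C_r$ then gives (a).

Since $U$ is injective, $A_r=C'_r\cap K_r$ has dimension $p'_r-p'_{r-1}$. Form the orthogonal sums
$$E=A_s\oplus A_{s-2}\oplus\cdots,\qquad F=W\oplus A_{s-1}\oplus A_{s-3}\oplus\cdots .$$
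Put $\mu_s=1$ and $\mu_{r-1}=\sqrt{\gamma_r}\,\mu_r$. Define $Z_i:E\to F$ on $f\in A_r$ by
$$Z_if=\begin{cases}\beta(1_{O_i},f)+\mu_{s-1}D_if,&r=s,\\ \mu_rR_if+\mu_{r-1}D_if,&r<s.\end{cases}$$

We check that $\langle Z_if,Z_jg\rangle$ is symmetric in $i,j$. For $f,g$ on the same level, this follows from Lemmas 5 and 6 and the choice of the $\mu_r$. For $f\in A_r$ and $g\in A_{r+2}$, the inner product is $\mu_r\mu_{r+1}\langle f,D_iD_jg\rangle$, which is symmetric. For more distant levels it is zero.

If all $Z_i$ kill a nonzero element of $E$, then all $D_i$ kill its lowest nonzero component. So the common kernel has dimension at most $\nu'_s+\nu'_{s-2}+\cdots$. Lemma 7 now gives (4).

**Proof of (b).** The *type* of a set $X$ is the vector $(|X\cap O_i|)_i$. Let $C'_r$ consist of the functions that depend only on the type. Then $\nu'_0=1$, $\nu'_r=0$ for $r>0$, and $1=p'_0\le\dots\le p'_s$. The sum in (4) equals $p'_s-2p'_{s-1}+2p'_{s-2}-\dots\pm2p'_0$. Pairing consecutive terms gives
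$$N-p_s\ge p'_s-2p'_{s-1}.$$
A type of size $s-1$ extends to at least $m-s+1$ types of size $s$, and a type of size $s$ arises in this way at most $s$ times. So $sp'_s\ge(m-s+1)p'_{s-1}$. Also $p'_s\ge\binom ms$. For $m\ge3s$ it follows that
$$N-p_s\ge\Big(1-\frac{2s}{m-s+1}\Big)\binom ms=\binom ms-2\binom m{s-1}.$$
For $m<3s$ the last expression is at most $0$, and (1) suffices.

For sharpness, take the 3-design of hyperplanes of $\mathrm{AG}(d,2)$, with $d\ge\max(3,m-1)$. The stabilizer in $\mathrm{GL}_d(2)$ of a chain $0=V_0<\dots<V_{m-1}=\mathbb F_2^d$ has $m$ orbits on vectors and $m-1$ orbits on nonzero linear forms. It therefore has $2m-2$ orbits on blocks.

**Proof of (c).** Let $O_1,O_2$ be two smallest classes, and let $V'$ be the union of the others, of size $v'$. Either $v'=v-2$, or each of the at least $s$ other classes has size at least 2. In both cases $v'\ge2s$. Also $n_i\le v'-s+1$ for $i\ge3$.

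The space $K_{s-1}$ for the ground set $V'$ is the Specht module of shape $(v'-s+1,s-1)$, and this shape dominates the partition formed by $n_3,\dots,n_m$. By Young's rule it contains a vector $\phi\ne0$ fixed by $\prod_{i\ge3}\mathrm{Sym}(O_i)$. Extend $\phi$ by zero and put
$$f_i=\frac{U_i\phi}{n_i}-\frac{(U_3+\dots+U_m)\phi}{v'-2s+2}\qquad(i=1,2).$$
Then $f_i\in C_s\cap K_s$, and $D_if_j=\delta_{ij}\phi$ for $i,j\in\{1,2\}$. By Lemma 6, the right side of (3) at $(y,z,f,g)=(1_{O_1},1_{O_2},f_1,f_2)$ is $-\gamma_s\|\phi\|^2\ne0$. So $W\ne0$.

On the other hand, the pointwise stabilizer of $s$ points, acting on the complete design, has $m=s+1$ and $N=p_s=2^s$.

**Proof of (d).** Let $p_r^{(i)}$ be the number of classes of $r$-sets disjoint from $O_i$. The functions $f\in C_s\cap K_s$ supported on such sets form a space of dimension at least $p_s^{(i)}-p_{s-1}^{(i)}$. For each such $f$, the function $U_if-\frac{n_i}{v-2s}Uf$ lies in $K_{s+1}$. Its lift is the class function
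$$B\mapsto\Big(|B\cap O_i|-\frac{(k-s)n_i}{v-2s}\Big)f^\uparrow(B),$$
which lies in $W$ by (M). The first factor never vanishes, so $N-p_s\ge p_s^{(i)}-p_{s-1}^{(i)}$.

The map $U_i$ is injective on functions supported on sets disjoint from $O_i$, and its images are supported on sets meeting $O_i$. Hence $p_s\ge p_s^{(i)}+p_{s-1}^{(i)}$, and so $N\ge2p_s^{(i)}$. Each class of $s$-sets avoids at least $m-s$ point classes, so averaging over $i$ proves (d). ∎

## 4. Proof of Theorem 2

Put $r=s+1$. All implied constants depend only on $q$ and $s$. We show that if $r<M\le m$ and $\dim W\le M/2-2$, then
$$1=O\big(M/m+M^{-1/2}\big). \tag{5}$$
This is false for $M=\lfloor\varepsilon m\rfloor$ when $\varepsilon$ is a small constant and $m$ is large. So $N-p_s>\lfloor\varepsilon m\rfloor/2-2$ for large $m$. Together with (1) for bounded $m$, this gives the theorem for a small enough $c$.

We allow complex-valued functions and use two observations.

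**(i)** For a function $\Psi$ on $L_1^r$, let $\Sigma\Psi(T)$ be its sum over the tuples spanning $T\in L_r$. Then $\|\Sigma\Psi\|=O(\|\Psi\|)$ by Cauchy–Schwarz, and $z_1*\dots*z_r=\Sigma(z_1\otimes\dots\otimes z_r)$.

**(ii)** If $|z|\le1$ pointwise and $\|z\|^2=O(M)$, then the sum of $|z^{\otimes r}|^2$ over linearly dependent tuples is $O(M^{r-1})$. Indeed, some entry of such a tuple lies in the span of the others, which leaves $O(1)$ choices for it. This applies to functions on points and to functions on vectors.

**Step 1: choosing classes.** Put $e_i=1_{O_i}/\sqrt{n_i}$. For an $r$-set $J$ of indices, let $e_J\ge0$ be the $*$-product of the $e_i$ with $i\in J$. By (i), $\sum_{J,J'}\langle e_J,e_{J'}\rangle=O(m^r)$. If $J\ne J'$, a random $M$-set of indices contains $J\cup J'$ with probability at most $(M/m)^{r+1}$. So we can fix an $M$-set $I$ with
$$\sum_{J,J'\subseteq I,\ J\ne J'}\langle e_J,e_{J'}\rangle=O(M^{r+1}/m). \tag{6}$$
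Let $\eta_J$ be the squared norm of the restriction of $\bigotimes_{i\in J}e_i$ to dependent tuples. By nonnegativity, and by (ii) applied to $\sum_{i\in I}e_i$,
$$\|e_J\|^2\ge1-\eta_J,\qquad\sum_{J\subseteq I}\eta_J=O(M^{r-1}). \tag{7}$$

**Step 2: choosing a complex zero.** Consider $z=\sum_{i\in I}\zeta_ie_i$ with $\zeta\in\mathbb C^I$. Writing $y(X)=\sum_{x\subseteq X}y(x)$, we have
$$(y*f)(T)=\sum_{X\subseteq T}\big(y(T)-y(X)\big)f(X).$$
So $*$ preserves class functions up to level $s$, and $z^{*s}$ is a class function. Extend $\beta$ complex-bilinearly and impose
$$\beta(z,z^{*s})=0,\qquad\sum_i\zeta_i^2=0,\qquad\sum_xz(x)=0 .$$
These are at most $M/2$ polynomial equations, and $\zeta=0$ is a solution.

For a hyperplane $H$ put $\hat z(H)=q^{1-v/2}\sum_{x\subseteq H}z(x)$. The last equation gives $\sum_H|\hat z(H)|^2=\|z\|^2=\sum|\zeta_i|^2$. Among the solutions satisfying all the inequalities $|\zeta_i|\le1$ and $|\hat z(H)|\le1$, choose one for which as many as possible are tight.

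At least $M/2$ are tight. Otherwise, freeze the values of the tight linear forms. There are then fewer than $M$ equations in total, so an irreducible component of their solution set through our point has positive dimension. Such a component is connected and unbounded in the Euclidean topology. The largest modulus of the unfrozen forms therefore equals 1 somewhere on it, contradicting our choice. It follows that
$$M/4\le\|z\|^2\le M .$$

Put $F=z^{*r}$ and $G=\bar z*z^{*s}$. The multilinear extension of (3), applied to $(z,\bar z,z^{*s},\bar z^{*s})$, gives $\|hF\|^2-\|hG\|^2=-\|\beta(\bar z,z^{*s})\|^2\le0$. Hence
$$\|F\|^2-\|G\|^2\le\|F-hF\|^2. \tag{8}$$

**Step 3: the right side of (8) is $O(M^{r-1})$.** Regard $z$ as a function on vectors, with $z(0)=0$. Its unitary Fourier transform vanishes at $0$ and equals $\hat z(\ker\xi)$ at a nonzero linear form $\xi$. So (ii) applies to both $z$ and its transform.

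On $V^r$ put $\Phi(u)=\sum_{g\in\mathrm{GL}_r(q)}z^{\otimes r}(ug)$. Its Fourier transform is given by the same formula with the transform of $z$ in place of $z$. So both $\Phi$ and $\hat\Phi$ have squared norm $O(M^{r-1})$ on dependent tuples.

Let $\Phi_0$ agree with $\Phi$ on independent tuples and vanish elsewhere. By Parseval, $\hat\Phi_0$ also has squared norm $O(M^{r-1})$ on dependent tuples, in particular on those with $\xi_r=0$. That is,
$$q^{-v}\sum_{u_1,\dots,u_s}\Big|\sum_{u_r}\Phi_0(u)\Big|^2=O(M^{r-1}).$$
If $u_1,\dots,u_s$ is a basis of $X\in L_s$, the inner sum is $(q-1)^r(q^r-q^s)\,DF(X)$. Hence $\|DF\|^2=O(q^vM^{r-1})$. By (2), the eigenvalues of $DU$ on level $s$ are at least $[v-s]-[s]\ge q^{v-s-1}$. Therefore
$$\|F-hF\|^2=\langle DF,(DU)^{-1}DF\rangle=O(M^{r-1}).$$

**Step 4: the left side of (8) is large.** Write $\bar\zeta_i=\omega_i\zeta_i$ with $|\omega_i|=1$, and put $\zeta_J=\prod_{i\in J}\zeta_i$. Expand $F$ and $G$ in the $e_i$. By (i), the terms with a repeated index add up to a vector of norm $O(M^{(r-1)/2})$. Up to such errors, $F=\sum a_Je_J$ and $G=\sum b_Je_J$, where
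$$a_J=r!\,\zeta_J,\qquad b_J=s!\,\zeta_J\sum_{i\in J}\omega_i .$$
These coefficients are $O(1)$, and
$$|a_J|^2-|b_J|^2=s!^2\,|\zeta_J|^2\sum_{\{i,j\}\subseteq J}|\omega_i-\omega_j|^2\ge0 .$$
Both $\|F\|$ and $\|G\|$ are $O(M^{r/2})$. So (6) and (7) give
$$\|F\|^2-\|G\|^2\ge\sum_J\big(|a_J|^2-|b_J|^2\big)-O\big(M^{r+1}/m+M^{r-1/2}\big).$$

Since $\sum|\zeta_i|^2\omega_i=\sum\bar\zeta_i^2=0$, we have $\sum_{i,j}|\zeta_i|^2|\zeta_j|^2|\omega_i-\omega_j|^2=2\|z\|^4$. Passing from sets $J$ to ordered tuples, and allowing repeated indices at a cost of $O(M^{r-1})$, we obtain
$$\sum_J\big(|a_J|^2-|b_J|^2\big)=s\cdot s!\,\|z\|^{2r}+O(M^{r-1}).$$
As $\|z\|^2\ge M/4$, comparison with (8) and Step 3 gives (5). ∎

## 5. Proof of Theorem 3(a)

Now $q\ge2$, $s=1$, $v\ge4$ and $W=0$. We use projective language and identify subspaces with their point sets.

**Step 1: collinear triples.** For $i\ne j$, let $t_{ij}(x)$ count the pairs in $O_i\times O_j$ whose line contains the point $x$. Then
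$$\sum_{B\ni x}|B\cap O_i|\,|B\cap O_j|=\lambda_3n_in_j+(\lambda_2-\lambda_3)\,t_{ij}(x).$$
Since $\lambda_2>\lambda_3$, the function $t_{ij}$ is a class function.

The projection $h$ commutes with $\mathrm{GL}(V)$. So for lines $L,L'$, the number $\langle h1_L,h1_{L'}\rangle=g_d$ depends only on $d=\dim(L+L')$. We have $g_2>0$ because $K_2\ne0$. Evaluating $Dh1_L=0$ at a point of $L$ gives
$$g_2+([v-1]-1)\,g_3=0 .$$

For distinct $i,j,l$, apply (3) to $(y,z,f,g)=(1_{O_i},1_{O_j},1_{O_i},1_{O_l})$. The left side is zero. Expand the right side over quadruples of points $(a,b,c,d)$. If $a\ne c$, the two terms cancel, since the pairs of lines $ac,bd$ and $bc,ad$ have the same span. If $a=c$, the contribution is $-g_2$ when $a,b,d$ are collinear and $-g_3$ otherwise.

It follows that exactly $n_in_jn_l/[v-1]$ triples in $O_i\times O_j\times O_l$ are collinear. Hence there are numbers $\alpha_{ij}$ with
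$$t_{ij}=\frac{n_in_j}{[v-1]}+\alpha_{ij}1_{O_i}+\alpha_{ji}1_{O_j}. \tag{9}$$

**Step 2: hyperplane sections.** Put $\rho=[v-2]/[v-1]$. Summing (9) over all points, and over a hyperplane $H$, gives
$$q\rho\,n_in_j=\alpha_{ij}n_i+\alpha_{ji}n_j, \tag{10}$$
$$q\,|H\cap O_i|\,|H\cap O_j|=\alpha_{ij}|H\cap O_i|+\alpha_{ji}|H\cap O_j| .$$
Define $x_i(H)=|H\cap O_i|/(\rho n_i)\ge0$ and $w_{ij}=\alpha_{ij}/(q\rho n_j)$. Then for $i\neq j$,
$$x_ix_j=w_{ij}x_i+w_{ji}x_j,\qquad w_{ij}+w_{ji}=1. \tag{11}$$
The functions $x_i$ are linearly independent, because the point–hyperplane incidence matrix is nonsingular. The sum $\sum n_ix_i$ is constant. Each $x_i$ has mean
$$\kappa=\frac{[v-1]^2}{[v]\,[v-2]}>1 .$$
In particular, the set $\mathcal H_i=\{H:x_i(H)\notin\{0,1\}\}$ is nonempty.

**Step 3: layers.** Write $i\to j$ if $w_{ji}=0$, in which case $x_i(x_j-1)=0$. Write $i\sim j$ if $i=j$ or $w_{ij}w_{ji}\ne0$. In this case (11) shows that $x_i=0\iff x_j=0$ and $x_i=1\iff x_j=1$.

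For $i\ne j$, exactly one of $j\to i$, $i\to j$, $i\sim j$ holds. On $\mathcal H_i$ we then have, respectively,
$$x_j=0,\qquad x_j=1,\qquad x_j\notin\{0,1\}.$$
Thus $i\sim j$ if and only if $\mathcal H_i=\mathcal H_j$. Call the equivalence classes of $\sim$ *layers*. The direction of an arrow depends only on the layers of its ends. If $j\to i\to l$, then $(x_j,x_l)=(0,1)$ on $\mathcal H_i$, which excludes both $j\sim l$ and $l\to j$. So the arrows order the layers linearly.

**Step 4: a layer $\Lambda$ has at most two members.** Fix $i\in\Lambda$ and put $u=1/x_i-1$ on $\mathcal H_i$. By (11), there are constants $a_j\ne0$ such that $x_j=1/(1+a_ju)$ on $\mathcal H_i$ for all $j\in\Lambda$. All other $x_l$ are constant on $\mathcal H_i$, and hence so is
$$\sum_{j\in\Lambda}\frac{n_j}{1+a_ju}.$$
This expression is strictly convex in $u$ on the interval where all denominators are positive. Therefore the vector $(x_j)_{j\in\Lambda}$ takes at most two values on $\mathcal H_i$.

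Outside $\mathcal H_i$ this vector equals $\mathbf 0$ or $\mathbf 1$. Its mean is $\kappa\mathbf 1$ with $\kappa>1$, so $\mathbf 1$ lies in the span of its values on $\mathcal H_i$. All its values thus lie in a space of dimension at most two. Linear independence gives $|\Lambda|\le2$.

**Step 5: cuts.** Cut the order between two consecutive layers. Let $S$ be the union of the earlier classes and $T$ the union of the later ones. We claim that $S$ is a point, or $T$ is a hyperplane consisting of a single class.

Let $x\in S$ and $O_j\subseteq T$. Every hyperplane through $x$ contains exactly $\rho n_j$ points of $O_j$. By nonsingularity of the incidence matrix of $V/x$,
$$\text{every line through $x$ contains exactly $n_j/[v-1]$ points of $O_j$.} \tag{12}$$
So every line meets $S$ in $0$ or $d$ points, where $d=q+1-|T|/[v-1]\le q$. If $d=1$, then $S$ is a point.

If $d>1$, we use the classical argument for maximal arcs. A plane meeting $S$ does so in $e=1+(d-1)(q+1)\le q^2$ points. A point of this plane outside $S$ lies on only $e/d<q+1$ secants in the plane, so the plane contains a line missing $S$. In a solid containing the plane, the planes through this line split the $e+(d-1)q^2$ points of $S$ into sets of size $e$. Since $e$ is coprime to $d-1$, it divides $q^2$. As $e>q$, we get $q\mid e$, and $e\equiv d\pmod q$ forces $d=q$.

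Then $T$ has $[v-1]$ points and contains every line meeting it twice, so $T$ is a hyperplane. For each $O_j\subseteq T$, the function $x_j$ equals $1/\rho$ at $T$ and $1$ at every other hyperplane. By independence, $T$ is a single class. This proves the claim.

Discard the first layer if it is a single point $P_0$, and the last layer if it is a single class forming a hyperplane $H_0$. By the claim exactly one layer remains, and by Step 4 it has at most two classes. ∎

## 6. Proof of Theorem 3(b) and Corollary 4

**Lemma 8.** Consider two point sets, both in projective planes of order $q$ or both in affine planes of order $q$. Suppose each meets every line of its plane in $a$ or $a+\delta$ points, and their sizes differ by $\Delta>0$. Then, respectively,
$$\Delta^2=q\tau^2+(\delta^2-q)(q^2+q+1),\qquad\tau=2a+\delta-q-1, \tag{P}$$
$$\Delta^2=q^2+(q+1)\big(\tau^2+q(\delta^2-q)\big),\qquad\tau=2a+\delta-q. \tag{A}$$

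*Proof.* Let $\ell$ be the number of lines, so $\ell=q^2+q+1$ or $q^2+q$. The line intersection numbers $f$ of a $y$-set satisfy $\sum f=(q+1)y$ and $\sum f(f-1)=y(y-1)$. So $\sum(f-a)(f-a-\delta)=0$ becomes
$$y^2-\big((2a+\delta)(q+1)-q\big)y+a(a+\delta)\ell=0. \tag{13}$$
The two sizes are the roots, so $\Delta^2$ is the discriminant. ∎

Let $\mathcal D=L_k$, and suppose that the remaining layer has two classes $O_1,O_2$. We show that $q$ is an odd square. Let $p$ be the characteristic of $\mathbb F_q$.

**Lines.** Put $f_i(L)=|L\cap O_i|$ for lines $L$. By the last sentence of Lemma 5, $h(1_{O_1}*1_{O_2})=0$. So $f_1f_2=U\phi$ for some $\phi$, and $DU\phi=t_{12}$. On points, $DU$ is $q[v-2]$ times the identity plus the all-ones matrix. Solving for $\phi$ with (9) and (10) gives
$$f_1f_2=\frac{\alpha_{12}f_1+\alpha_{21}f_2}{q[v-2]},\qquad\alpha_{12}\alpha_{21}\ne0. \tag{14}$$

Call a line or plane *generic* if it does not contain $P_0$ and does not lie in $H_0$. Each condition is void if the corresponding class is absent. Generic planes exist, since $v\ge4$.

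On a generic line $f_1+f_2=n$, where $n=q$ if $H_0$ is present and $n=q+1$ otherwise. By (14), $f_1$ takes at most two values on generic lines, and neither is $0$ or $n$.

**Planes.** A generic plane $E$ therefore meets both classes. Put $y=|E\cap O_1|$. The sum of $f_1$ over the lines of $E$ through a point is $y$ for a point of $O_2$, and $y+q$ for a point of $O_1$. So two values $a<a+\delta$ occur in every generic plane, and $\delta\mid q$. Also $\delta\le n-2<q$. After deleting $E\cap H_0$ if $H_0$ is present, (13) applies, so $y$ has at most two possible values.

**A solid.** Fix a solid $Z$ containing a generic plane. For a generic line $L\subseteq Z$ and a point $x\in Z\cap(O_1\cup O_2)$, summing over the planes $E$ of $Z$ gives
$$\sum_{E\supseteq L}|E\cap O_1|=|Z\cap O_1|+qf_1(L),\qquad\sum_{E\ni x}|E\cap O_1|=(q+1)|Z\cap O_1|+q^21_{O_1}(x).$$
The non-generic planes in these sums contain $P_0$. By (12), their number and their contribution do not depend on $L$ or $x$.

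Thus the generic planes of $Z$ have two distinct intersection sizes with $O_1$. Let $\Delta>0$ be their difference, and call the planes with the larger size *large*. The pair $(\delta,\Delta)$ satisfies (A) if $H_0$ is present and (P) otherwise.

The number of large planes through $L$ is $a^*$ or $a^*+\delta^*$, according as $f_1(L)=a$ or $a+\delta$. The number through $x$ takes two values differing by $\Delta^*$. Here
$$\delta^*=q\delta/\Delta,\qquad\Delta^*=q^2/\Delta .$$
Every generic plane contains both kinds of line, so $1\le a^*$ and $a^*+\delta^*\le q$. Hence $\Delta$ is a power of $p$ with
$$\delta<\Delta\le q\delta<q^2 .$$
The generic planes and generic lines of $Z$ through $x$ are the points and lines of a projective or affine plane of order $q$. Applying Lemma 8 to the sets of large planes shows that $(\delta^*,\Delta^*)$ also satisfies (P) or (A), for some integer in place of $\tau$.

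**Case (A).** Here $\Delta^2\equiv1\pmod{q+1}$. If $q=p^e$, the order of $p$ modulo $q+1$ is $2e$. So $\Delta$ is a power of $q$, and therefore $\Delta=q$. This gives $\tau^2=q(q-\delta^2)$.

If $\delta^2<q$, the coprime factors $q\delta^2$ and $q/\delta^2-1$ of $\tau^2$ are both squares. Then $q/\delta^2-1$ and $q/\delta^2$ are positive squares differing by 1, which is impossible.

So $\delta^2=q$, $\tau=0$ and $a=\delta(\delta-1)/2$. In a generic plane, counting along a parallel class gives $y\equiv qa\pmod\delta$, and counting through a point of $O_2$ gives $y\equiv(q+1)a\pmod\delta$. Thus $\delta\mid a$, so $\delta$ is odd.

**Case (P).** If $\delta^2<q$, then $\Delta^2\equiv\delta^2\pmod q$. As both are powers of $p$, this forces $\Delta=\delta$, a contradiction.

If $\delta^2>q$, then $\delta^2-q\ge\delta^2/2$, so $\Delta^2>q^2\delta^2/2$ and hence $\Delta=q\delta$. Then $\delta^*=1$ and $1<(\Delta^*)^2<q$. But (P) or (A) for $(\delta^*,\Delta^*)$ gives $(\Delta^*)^2\equiv1$ modulo $q$ or modulo $q+1$, again a contradiction.

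So $\delta^2=q$, and $|\tau|=\Delta/\delta$ is divisible by $p$. If $p=2$, then $\tau=2a+\delta-q-1$ would be odd. Hence $p$ is odd.

In both cases $q=\delta^2$ is an odd square. This proves Theorem 3(b). ∎

For Corollary 4, take $k=2$ and $v=n+1$, where $n$ again denotes the projective dimension. If only one class remains in Theorem 3, the decomposition satisfies the conjecture. A counterexample has no singleton class, so its point classes are $O_1,O_2$ or $O_1,O_2,H_0$. We have just shown that $q$ is then an odd square, and that $O_1$ meets every generic line in $a$ or $a+\sqrt q$ points. ∎
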